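\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\YY}{\mathcal Y}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title{An explicit limit variety of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polynomial identity, limit variety, limit T-ideal, finite identity
basis, Specht problem.}

\begin{abstract}
Over every infinite field of odd characteristic we construct a limit variety
of associative algebras: a variety without a finite identity basis whose
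proper subvarieties all have one. The existence of such varieties has been
known since 1999 through Zorn's lemma, but no example appears to have been
described. Ours is generated by a recognition quotient of an algebra of
generic $2\times2$ matrices over differential forms. It consists of nil
algebras, and its identities can be recognized by a finite test. The proofs
use a de Rham cohomology class attached to each identity and an ascending
chain condition for the proper subvarieties.
\end{abstract}

\maketitle

\section{Introduction}
The identities of an associative algebra over a field $K$ form a T-ideal of
the free algebra, that is, an ideal closed under substitutions. Throughout,
algebras need not have an identity element. Kemer \cite{Kemer} proved that
every T-ideal is finitely generated in characteristic zero. This fails in
characteristic $p>0$, by examples of Belov \cite{Belov}, Grishin
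\cite{Grishin} and Shchigolev \cite{Shch1}. Simpler examples were found by
Gupta and Krasilnikov \cite{GK}, and Aladova and Krasilnikov \cite{AK} found
examples satisfying $x^{2p}=0$. On the positive side, Kireeva, Krasilnikov
and Shchigolev \cite{KKS} recently established the finite basis property
modulo $x^3=0$.

A variety that is minimal among the nonfinitely based ones is called a
\emph{limit variety}, and its identities form a \emph{limit T-ideal}. Zorn's
lemma provides one below each of the examples above, but does not describe
it. For groups, the problem of giving an example was solved by Gao and Zhou
\cite{GZ}; see also \cite{p2}. For associative algebras, the closest results
concern T-spaces, which are closed under substitutions but not under
multiplication. Brand\~ao, Koshlukov, Krasilnikov and da Silva \cite{BKKS}
showed that, over an infinite field of odd characteristic, the central
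polynomials of the Grassmann algebra form a limit T-space. Gon\c calves,
Krasilnikov and Sviridova \cite{GKS} found infinitely many more and noted the
lack of an example of a limit T-ideal. We know of none constructed since.

This paper gives one. Let $K$ be infinite of characteristic $p>2$. Consider
differential forms in commuting variables $a_x,b_x,c_x,g_x$, indexed by the
free generators $x$ and subject to $g_x^p=0$. Multiply even forms by the rule
$h\circ h'=hh'+dh\,dh'$, and put
\[
 M_x=\begin{pmatrix}c_x&a_x\\ b_x&g_x\end{pmatrix}.
\]
For a polynomial $f$, let $\Pi(f)$ be the part of the $(1,1)$ entry of $f(M)$
that has degree $p$ in the $a_x,c_x$ and their differentials. Define odd
derivations $\lambda$ and $\rho$ by
\begin{equation}\label{eq:lr}
\begin{aligned}
 \lambda z&=dz,&\lambda\,dz&=z&&(z=a_x,\ c_x),\\
 \rho z&=dz,&\rho\,dz&=-z&&(z=b_x,\ c_x),
\end{aligned}
\end{equation}
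and by zero on the other generators. Let $\Gamma$ be $\lambda\rho$ followed by
reduction modulo all $a_x^p,b_x^p,c_x^p$. Finally, let $D$ be the T-ideal
generated by $[x,y]$, and $N$ the one generated by
\begin{equation}\label{eq:N}
 [[x,y],z],\qquad [x,y][z,w]+[x,z][y,w],\qquad x^p.
\end{equation}

\begin{theorem}[Main theorem]\label{main}
Let $K$ be an infinite field of characteristic $p>2$. Let $I$ be the largest
T-ideal on which $\Gamma\Pi$ vanishes, and $\mathcal V$ the variety it
defines.
\begin{enumerate}
\item The variety $\mathcal V$ is nonfinitely based.
\item Every proper subvariety of $\mathcal V$ satisfies $(ND^eN)^p=0$ for some
$e$ and is finitely based. Hence $\mathcal V$ is a limit variety and $I$ is a
limit T-ideal.
\item The variety $\mathcal V$ is generated by the algebra $A$ of
Definition~\ref{def:A} and satisfies $x^{p(2p+1)}=0$. Membership of a
polynomial in $I$ is decided by finitely many explicit linear conditions.
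\end{enumerate}
\end{theorem}

The strategy is taken from the limit variety of semirings constructed by Zhou
and Gao \cite{ZG}. They identify the elements that a fixed test cannot
distinguish in any context, and find an obstruction invisible to identities
in few variables. They then reduce every additional identity to a canonical
one and compress variables according to their profiles. Here the test is
$\Gamma\Pi$, the obstruction is a cohomology class, and the canonical identity
is $(ND^eN)^p=0$.

Several ingredients come from elsewhere. The product $\circ$ is Fedosov's,
and its use to describe the identity $[[x,y],z]=0$ is due to Feigin and
Shoikhet \cite{FS}. The polynomials $y^{p-1}[y,z]z^{p-1}$ are those of
Shchigolev \cite{Shch2}. Shielding them from substitutions by a $p$-fold
repetition is the mechanism of the known counterexamples, in particular
\cite{GK,AK}. The leading-term argument follows Cohen \cite{Cohen}, with a
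variant of Higman's order like that of \cite{AMM}.

Section~\ref{sec:models} sets up the model. Section~\ref{sec:hfb} constructs
a family of hereditarily finitely based varieties, and
Section~\ref{sec:frames} proves a generation lemma used in both halves of the
argument. Section~\ref{sec:nfb} shows that $\mathcal V$ has no finite basis,
and Section~\ref{sec:proper} treats its proper subvarieties.
Section~\ref{sec:end} assembles the proof of Theorem~\ref{main}.

\section{Identities and differential models}\label{sec:models}
\subsection{Equational conventions}
Let $F$ be the free unital algebra on a countable set $X$, and let $F^+$
consist of the polynomials without constant term. A \emph{substitution} is an
endomorphism of $F$ sending $X$ into $F^+$. Finite bases are always taken
among all associative algebras. A product of finitely generated T-ideals is
finitely generated.

Since $K$ is infinite, a subspace of $F^+$ closed under substitutions is also
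closed under multihomogeneous components, partial linearizations and
derivations of $F^+$. The T-ideal generated by a multihomogeneous $f$ is
spanned by the polynomials $f'(v_1,\ldots,v_k)$, where the $v_i$ are nonempty
words and $f'$ is a partial linearization of $f$, $yf$, $fz$ or $yfz$, with
$y,z$ new variables.

The \emph{forms} in a set of commuting variables are the elements of the
polynomial ring tensored with the exterior algebra on the differentials. In
counting the degree in a variable, we count its differential too. On even
forms, the map $h\mapsto h+dh$ turns $\circ$ into the ordinary product, so
$\circ$ is associative. We have $[h,h']=2\,dh\,dh'$. Powers, and products with
closed even forms, are the same for both multiplications.

Let $\Omega_g$ be the algebra of forms in the $g_x$, modulo all $g_x^p$. Let
$G$ be its even part under $\circ$, and $G^+$ the ideal of elements without
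constant term. Write $\bar f\in G$ for the value of $f\in F$ at $x=g_x$. The
products
\[
 \prod_{x\in S}g_x^{p-1}dg_x\qquad(S\subset X\text{ finite})
\]
are called \emph{rigid}. Up to sign, they are the only monomials of $\Omega_g$
in which every variable present has degree $p$.

\begin{lemma}\label{lem:G}
The map $f\mapsto\bar f$ is onto $G$ and has kernel $N$. As an ordinary ideal,
$N$ is generated by the polynomials \eqref{eq:N} with $x,y,z,w\in X$, not
necessarily distinct. The rigid monomials form a basis of the cohomology $H$
of $(\Omega_g,d)$.
\end{lemma}
\begin{proof}
The algebra $G^+$ satisfies \eqref{eq:N}. Modulo the stated generators,
commutators of letters are central and their products are alternating. The
quotient of $F$ is therefore spanned by the elements
\[
 x_1^{e_1}\cdots x_n^{e_n}[x_{i_1},x_{i_2}]\cdots[x_{i_{2l-1}},x_{i_{2l}}]
 \qquad(e_i<p,\ i_1<\cdots<i_{2l}).
\]
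Looking at the terms with fewest differentials shows that their images form
a basis of $G$. For one variable the cohomology has basis $1,g^{p-1}dg$, and
the general case follows by taking tensor products.
\end{proof}

\subsection{Generic matrices}
Let $\Omega$ be obtained from $\Omega_g$ by adjoining the variables
$a_x,b_x,c_x$, two further variables $\theta,\theta'$, and their
differentials. We extend \eqref{eq:lr} by treating $\theta$ like $a_x$ and
$\theta'$ like $b_x$. The \emph{left degree} counts $a_x,c_x,\theta$, and the
\emph{right degree} counts $b_x,c_x,\theta'$. Together they form the
\emph{bidegree}, and their sum is the \emph{weight}. Thus $\Pi(f)$ has
bidegree $(p,p)$. Let $\pp$ be the ideal generated by all
$a_x^p,b_x^p,c_x^p$, so that $\Gamma$ is $\lambda\rho$ modulo $\pp$. Put
\[
 \delta=2d-\lambda-\rho.
\]
For $z=a_x$ or $z=b_x$, define an odd derivation $R_z$ by $R_z\,dz=z$ and
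\[
 R_zz=-dz\quad(z=a_x),\qquad R_zz=dz\quad(z=b_x),
\]
and by zero on the other generators.

\begin{lemma}\label{lem:ops}
In bidegree $(p,p)$, the operators $d,\lambda,\rho$ anticommute and have
square zero. Hence $\delta^2=0$ and $\Gamma\delta=2\Gamma d=2d\Gamma$ there.
Each $R_z$ anticommutes with $\lambda$ and $\rho$, and $dR_z+R_zd$ is
multiplication by the degree in $z$. If $a_x$, $b_x$ or $c_x$ has degree $p$
in a monomial of bidegree $(p,p)$, then $\Gamma$ kills that monomial.
\end{lemma}
\begin{proof}
Identities between derivations can be checked on generators. This gives the
assertions about $R_z$ and shows that $\lambda\rho+\rho\lambda=0$. It also
shows that $\lambda^2=d\lambda+\lambda d$ multiplies by the left degree, and
that $\rho^2=d\rho+\rho d$ multiplies by minus the right degree.

If $z=a_x$ or $z=c_x$ has degree $p$, it accounts for the whole left degree.
Since $\lambda z^p=0$ and $\lambda(z^{p-1}dz)=z^p$, the monomial is mapped into
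$\pp$ by $\lambda$, and $\rho$ preserves $\pp$. The case of $b_x$ is symmetric.
\end{proof}

An even form $u$ of bidegree $(1,0)$ is a \emph{left frame} if $\lambda u=du$
and $\lambda\,du=u$. An even form $v$ of bidegree $(0,1)$ is a \emph{right
frame} if $\rho v=dv$ and $\rho\,dv=-v$. An even form of bidegree $(1,1)$
satisfying all four equations is a \emph{passage}. Expanding the definition of
$\circ$ shows that, for such $u,v$ and $h\in G$, the forms $u\circ h$ and
$h\circ v$ are frames and $u\circ v$ is a passage.

A \emph{specialization} is an algebra map commuting with $d$ that sends the
$g_x$ into $G^+$, the $a_x$ and $\theta$ to left frames, the $b_x$ and
$\theta'$ to right frames, and the $c_x$ to passages. It commutes with
$\lambda$ and $\rho$. The $p$th power of an even form is the sum of the $p$th
powers of its terms, so every specialization used below preserves $\pp$.

\begin{lemma}\label{lem:passages}
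For all $f\in F^+$ we have $\delta\Pi(f)=0$. For passages $h_1,\ldots,h_p$,
\begin{equation}\label{eq:passages}
 \lambda\rho(h_1\circ\cdots\circ h_p)
 =4\sum_{i<j}(i-j)\,dh_i\,dh_j\prod_{l\ne i,j}h_l+\cdots,
\end{equation}
where each omitted term contains at least four of the $dh_i$.
\end{lemma}
\begin{proof}
The derivation $\delta$ kills $h$ and $dh$ for every passage $h$. By matrix
multiplication, $\Pi(f)$ is a linear combination of $\circ$-products of $p$
passages, each of the form $c_x$ or $a_x\circ\bar w\circ b_y$. This proves the
first assertion, and shows that $\lambda\rho=2\lambda d$ on such products.

Now $d(h_1\circ\cdots\circ h_p)$ is the odd part of $\prod(h_i+dh_i)$. On it,
$\lambda$ acts as $d$, which gives zero, plus the odd derivation
$dh_i\mapsto h_i$. The terms with one differential contribute $p\prod h_i=0$.
Those with three contribute to $dh_i\,dh_j$ the coefficient
$(i-1)-(j-i-1)+(p-j)=2(i-j)$.
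\end{proof}

For $f\in F^+$ write $f=\sum_xxf_x=\sum_xf^xx$, and define frames
\[
 f^a=\sum_xa_x\circ\overline{f_x},\qquad f^b=\sum_x\overline{f^x}\circ b_x.
\]
Then $f(M)=\bar fe_{22}+f^ae_{12}+f^be_{21}$ plus terms of weight at least
two. Consequently, for $n_i,n_i'\in N$,
\begin{equation}\label{eq:top}
 \Pi(n_1n_1'\cdots n_pn_p')
 =n_1^a\circ(n_1')^b\circ\cdots\circ n_p^a\circ(n_p')^b.
\end{equation}
A substitution $\varphi$ induces the specialization $\hat\varphi$ with
$g_x\mapsto\overline{\varphi x}$, $a_x\mapsto(\varphi x)^a$,
$b_x\mapsto(\varphi x)^b$ and $c_x\mapsto0$. Since
$(\varphi f)^a=\hat\varphi(f^a)$ and $(\varphi f)^b=\hat\varphi(f^b)$, we obtain
\begin{equation}\label{eq:natural}
 \Pi(\varphi t)=\hat\varphi\,\Pi(t)\qquad(t\in N^{2p}).
\end{equation}

\subsection{The recognition quotient}
\begin{definition}\label{def:A}
Let $A$ be the quotient of $F^+$ by the ideal of all $f$ such that
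$\Gamma\Pi(ufw)=0$ for every $u,w\in F$.
\end{definition}
By construction, $I$ is the T-ideal of identities of $A$. Put $q=2p+1$ and
define a multilinear polynomial $\sigma=\sigma_q$ by
\[
 \sigma_0=x,\qquad \sigma_l=y_l[[\sigma_{l-1},z_l],z_l']y_l'.
\]

\begin{lemma}\label{lem:I}
The T-ideal $I$ contains $N^q$, the polynomial $\sigma$, and every
$t\in N^{2p}$ with $\Gamma\Pi(t)=0$. If $f\in I$, then $f^a=f^b=0$.
\end{lemma}
\begin{proof}
The matrices of elements of $N^q$ have weight at least $q$, so $\Pi$ kills
them. The weight-zero part of any matrix $f(M)$ is a multiple of $e_{22}$, and
$\circ$ satisfies $[[x,y],z]=0$. Hence, after any substitution, each step in
the definition of $\sigma$ raises the least weight. Thus $\sigma\in I$.

For $t\in N^{2p}$ and $u\in F^+$, the $(1,1)$ entries of $(ut)(M)$ and
$(tu)(M)$ have weight at least $q$. Together with \eqref{eq:natural}, this
proves the assertion about $t$.

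Let $f\in I$, and multiply it on the left by a word
$y_1z_1\cdots y_{p-1}z_{p-1}y_p$ in new letters. In the value of $\Pi$ on this
product, the component involving all $a_{y_l}$, all $b_{z_l}$ and $b_x$ is
$h_1\circ\cdots\circ h_p$, where
\[
 h_l=a_{y_l}\circ b_{z_l}\quad(l<p),\qquad
 h_p=a_{y_p}\circ\overline{f^x}\circ b_x.
\]
It is killed by $\Gamma$. Suppose $\overline{f^x}\ne0$. By
\eqref{eq:passages}, the part of $\overline{f^x}$ with fewest differentials
then contributes a nonzero multiple of $da_{y_1}da_{y_2}$ that nothing
cancels. Hence $f^b=0$. The proof for $f^a$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:test}
A multihomogeneous $f$ belongs to $I$ if and only if
$\Gamma\Pi(f'(v_1,\ldots,v_k))=0$ whenever $f'$ is a partial linearization of
$f$, $yf$, $fz$ or $yfz$, and the $v_i$ are words of length at most $4p+1$ in
which no letter is used twice.
\end{proposition}
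\begin{proof}
Only sufficiency needs proof. Let $v\in F^+$. Modulo weight greater than $2p$,
the matrix $v(M)$ is a linear combination of products of at most $4p+1$
matrices of the forms $a_xe_{12}$, $b_xe_{21}$, $c_xe_{11}$ and $he_{22}$ with
$h\in G^+$. Each of these is a specialization of a generic matrix. So the
value of $\Pi$ on any consequence of $f$ is a linear combination of
specializations of the listed values.
\end{proof}

\section{Hereditary finite bases}\label{sec:hfb}
Fix $e\geq1$. Let $U_e$ be the sum of $N^q$, $(ND^eN)^p$ and the T-ideal
generated by $\sigma$. It is finitely generated. The goal of this section is
the following.

\begin{theorem}\label{thm:hfb}
Every T-ideal containing $U_e$ is finitely generated.
\end{theorem}

\subsection{Layers and slots}
Let $Z\subseteq G$ be the central subalgebra of closed even forms, and put
$Z^+=Z\cap G^+$. Since $g_x^p=0$, every monomial of an element of $Z^+$
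contains a differential. Thus $Z^+$ lies in the image of $D$.

One-sided ideals of a free algebra are free modules \cite{Cohn}. For $k\geq1$,
multiplication therefore identifies $N^k/N^{k+1}$ with the $k$th tensor power
of $N/N^2$ over $G$. A product of $k$ factors from $N$ has \emph{slots}
$0,\ldots,k$, lying before, between and after the factors. Inserting
$\zeta\in Z$ in slot $i$ is a well-defined operator $\zeta^{(i)}$ on
$N^k/N^{k+1}$. These operators give an action of the commutative algebra
$\mathcal Z=Z^{\otimes(k+1)}$.

For $1\leq k\leq2p$, let $\PP_k$ be the quotient of $N^k/N^{k+1}$ by the
following elements.
\begin{enumerate}
\item The products $u\,\sigma(v)\,w$ with $u\in N^i$, $v\in N^{j-i}$,
$w\in N^{k-j}$ and $0\leq i<j\leq k$. Here $N^0=F$, the element $v$ replaces
$x$, and the other variables of $\sigma$ take arbitrary values in $F^+$.
\item If $k=2p$, the elements of $(ND^eN)^p$.
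\end{enumerate}
Their span comes from $U_e$, and it is closed under substitutions, under
multiplication by $F$ on either side, and under $\mathcal Z$. Put
$\PP_0=G^+$, with a single slot.

By a \emph{submodule} we mean a subspace closed under substitutions and under
multiplication by $F$ on either side. A T-ideal $J\supseteq U_e$ determines a
submodule of each $\PP_k$, namely the image of $J\cap N^k$. Two nested
T-ideals with the same images are equal. It therefore suffices to prove the
ascending chain condition for submodules of $\PP_k$.

\subsection{Compression of variable types}
We first allow the action of $\mathcal Z$.

\begin{lemma}\label{lem:higman}
Every ascending chain of subspaces of $\PP_k$ closed under substitutions and
under $\mathcal Z$ stabilizes.
\end{lemma}
\begin{proof}
The space $\PP_k$ is spanned by the products $w_0r_1w_1\cdots r_kw_k$, where
the $w_i$ are words and the $r_i$ are ideal generators from
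Lemma~\ref{lem:G}. Exactly one monomial of $\sigma$ has all the letters
$z_l,z_l'$ to the right of $x$, and exactly one has them all to the left.
Suppose $i\ne j$, $|w_i|\geq3q$ and $|w_j|\geq q$. Relation (i) then rewrites
the product as a combination of products in which some letters of $w_i$ have
moved into $w_j$.

A \emph{skeleton} $\pi$ consists of an index $j$, generators
$r_1,\ldots,r_k$, and words $w_i$ of length less than $3q$ for $i\ne j$. Its
\emph{support} is the set of its letters. Skeletons have bounded degree.
Repeated rewriting shows:
\begin{itemize}
\item[$(*)$] If $|w_j|\geq q$, the product is a combination of skeletons of
index $j$ with slot $j$ filled by elements of $G$. Their supports contain only
letters that originally occurred outside $w_j$.
\end{itemize}
Hence $\PP_k$ is an image of the space $\mathcal S$ with basis the pairs
$(\pi,\kappa)$, where $\kappa$ is an even monomial of $\Omega_g$ filling slot
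$j$. For $k=0$ we exclude $\kappa=1$.

Index the variables by the positive integers. Compare two finite sets of
variables by declaring larger the one that contains the largest element of
their symmetric difference. In a fixed multidegree, $(\pi,\kappa)$ is
determined by $\pi$ and the set of variables whose differentials occur in
$\kappa$. Order these pairs successively by the index, by the support, by
$\pi$, and by this set. For $\pi$ we use any order compatible with increasing
renamings of variables.

Let $s\in\mathcal S$ be multihomogeneous with leading pair $(\pi,\kappa)$,
index $j$ and support $S$. Assume its degree is so large that $(*)$ applies
to all its terms. Besides increasing renamings, two operations have a
predictable effect on the leading pair.

\emph{Insertion.} Let $\zeta$ be a product of an even number of forms
$g_y^{l-1}dg_y$, where $1\leq l\leq p$ and the $y$ are distinct new variables.
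Apply $\zeta^{(j)}$. Terms of index $j$ keep their order. Terms of smaller
index keep their index, by $(*)$. The new leading pair is
$(\pi,\pm\kappa\zeta)$.

\emph{Duplication.} Suppose $x\notin S$ occurs in $\kappa$ as $g_x^l$, without
$dg_x$, and let $y<x$ be new. Apply $x\mapsto\frac12(xy+yx)$, which acts on
$G$ by $g_x\mapsto g_xg_y$. We claim that the new leading pair is
$(\pi,\kappa g_y^l)$. By $(*)$, all terms keep their index.

Consider a term of index $j$ whose support $S'$ contains $x$. Then $S'<S$, and
the largest element of their symmetric difference exceeds $x$, hence $y$.
After expansion and $(*)$, this term yields supports contained in
$S'\cup\{y\}$, all smaller than $S$. The other terms of index $j$ keep their
skeleton. For those with skeleton $\pi$, the same comparison applies to the
sets of differentials. This proves the claim.

Now suppose that $M_1\subsetneq M_2\subsetneq\cdots$ is an infinite chain.
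Choose a multihomogeneous $s_i\in\mathcal S$ mapping into
$M_{i+1}\setminus M_i$, with least leading pair in its multidegree. The
degrees tend to infinity, since up to renaming each degree contributes a
finite-dimensional space.

The \emph{type} of a variable in a pair $(\pi,\kappa)$ records its factor
$g^l$ or $g^{l-1}dg$ in $\kappa$. List the variables of the pair in increasing
order and replace them by their types. Give a symbol of its own, still
recording the type, to each variable of the support. Do the same for the
largest variable outside the support of each type $g^l$. This yields a word
over a fixed finite alphabet.

Higman's lemma \cite{Higman} says that every infinite sequence of such words
has an infinite subsequence in which each word is a scattered subword of the
next. So there are $i<i'$ such that the word of $s_i$ is a scattered subword
of the word of $s_{i'}$. We may also require the same special symbols to occur
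in both, and the skeletons to agree up to increasing renaming.

Rename the variables of $s_i$ accordingly. Each missing variable of a type
$g^l$ lies below the special variable of that type, so duplication supplies
it. The number of missing variables with a differential is even, so insertion
supplies them. We obtain an element mapping into $M_{i+1}\subseteq M_{i'}$
with the same leading pair as $s_{i'}$. Subtracting a multiple of it
contradicts the choice of $s_{i'}$.
\end{proof}

\subsection{Removing the central operators}
\begin{proof}[Proof of Theorem~\ref{thm:hfb}]
In $\mathcal Z$, let $\mathfrak m_i$ be the ideal generated by the
$\zeta^{(i)}$, and $\Delta_{ij}$ the ideal generated by the
$\zeta^{(i)}-\zeta^{(j)}$, with $\zeta\in Z^+$. Give the variables
$y_l,y_l',z_l,z_l'$ in relation (i) values that lift elements of $Z^+$. This
shows that
\[
 (\mathfrak m_i\Delta_{ij}^2\mathfrak m_j)^q\,\PP_k=0\qquad(i<j).
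\]
Multiplying by these ideals one at a time, for each pair $i<j$ in turn, gives
a finite filtration of $\PP_k$ by $\mathcal Z$-stable submodules. For every
$i<j$, each factor $Q$ is killed by one of $\mathfrak m_i$, $\mathfrak m_j$
and $\Delta_{ij}$. It suffices to prove the chain condition in $Q$.

Call slot $i$ \emph{live} if $\mathfrak m_iQ\ne0$, and \emph{dead} otherwise.
All live slots define the same action of $Z$ on $Q$. If there is none, let
$Z^+$ act as zero. We claim that, for some $l$,
\begin{equation}\label{eq:flex}
 (Z^+)^lM\subseteq M\qquad\text{for every submodule }M\subseteq Q.
\end{equation}
This is clear if no slot is live, or if slot $0$ or slot $k$ is live.
Otherwise let $n$ be the number of live slots that immediately follow a dead
one. Then $1\leq n\leq k/2\leq p$.

Suppose $n=p$. Then $k=2p$, and the live slots are $1,3,\ldots,2p-1$.
Relation (ii) gives $(Z^+)^{pe}Q=0$.

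Suppose $n<p$. Let $s,s'\in F^+$ lift $\zeta,\zeta'\in Z^+$, and consider the
derivation of $F$ with $x\mapsto[x,s]s'$ for all $x\in X$. It takes values in
$N$. Since $\zeta'$ is central, $f\mapsto[f,s]s'$ is also a derivation into
$N/N^2$, so the two agree modulo $N^2$. Our derivation therefore acts on $Q$
as
\[
 \sum_{i=1}^k\bigl(\zeta^{(i)}-\zeta^{(i-1)}\bigr)\zeta'^{(i)}=n\,\zeta\zeta'.
\]
Submodules are closed under derivations and $n\ne0$ in $K$, so
\eqref{eq:flex} holds with $l=2$.

Let $(M_i)$ be an ascending chain of submodules of $Q$. By
Lemma~\ref{lem:higman}, the chain $(ZM_i)$ stabilizes, say at $M^*$. By
\eqref{eq:flex}, the $M_i$ eventually lie between $(Z^+)^lM^*$ and $M^*$. On
each of the finitely many factors $(Z^+)^rM^*/(Z^+)^{r+1}M^*$ with $r<l$, the
ideal $Z^+$ acts as zero. Every submodule of such a factor is thus
$\mathcal Z$-stable, and Lemma~\ref{lem:higman} applies again. Hence $(M_i)$
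stabilizes.
\end{proof}

\section{Multilinear frames}\label{sec:frames}
Take new variables $u_1,\ldots,u_p$ that behave like the $a_x$, and
$v_1,\ldots,v_p$ that behave like the $b_x$. Let $\YY_0$ be the
$2^{2p}$-dimensional space of forms multilinear in them, with scalar
coefficients, and put $\YY=\YY_0\Omega_g$. By Lemma~\ref{lem:passages}, the
form
\[
 \Pi_0=u_1\circ v_1\circ\cdots\circ u_p\circ v_p\in\YY_0
\]
satisfies $\delta\Pi_0=0$ and $\lambda\rho\Pi_0\ne0$.

Call a space of even forms in $\YY$ \emph{admissible} if it is closed under
permuting the $u_i$, permuting the $v_i$, and the specializations
$u_i\mapsto u_i\circ h$ and $v_i\mapsto h\circ v_i$ for $h\in G$. When such a
specialization changes the frame $z$, it acts on $\YY$ as
\begin{equation}\label{eq:hR}
 h+dh\,R_z.
\end{equation}
In particular, an admissible space is closed under multiplication by $Z$.

\begin{lemma}[Generation]\label{lem:gen}
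Let $\MM$ be admissible. Suppose it contains a form $m$, multihomogeneous in
the $g_x$, with $\delta m=0$ and $\lambda\rho m\ne0$. Let $y\in\YY_0$ be even
or odd, with $\delta y=0$. Then $yw\in\MM$ for rigid monomials $w$ of
arbitrarily large degree.
\end{lemma}
\begin{proof}
\emph{Step 1: a rigid coefficient.} Let $e_x$ be the degree of $m$ in $g_x$.
Write $m=\sum_Sy_S\kappa_S$, where $y_S\in\YY_0$ and $\kappa_S$ is the monomial
whose differentials are the $dg_x$ with $x\in S$. Choose $S$ minimal with
$\lambda\rho y_S\ne0$.

Multiply $m$ by the closed form $\prod g_x^{p-1-e_x}dg_x$, taken over the
variables of $m$ outside $S$. If this form is odd, include a factor
$g^{p-1}dg$ in a new variable. Then apply \eqref{eq:hR} with
$h=\prod_{x\in S}g_x^{p-e_x}$ and $z=u_1$. All coefficient variables now have
degree $p$, so the result is $y_1w_1\in\MM$, with $y_1\in\YY_0$ and $w_1$
rigid.

Both operations commute with $\delta$ and $\lambda\rho$. In $\lambda\rho m$,
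the terms indexed by proper subsets of $S$ vanish by minimality, and those
indexed by sets not contained in $S$ are killed by the first operation.
Moreover $dh\,\kappa_S=0$. Hence $\lambda\rho y_1=\pm\lambda\rho y_S\ne0$.
Also $\delta y_1=0$, because $dw_1=0$.

\emph{Step 2: the Clifford algebra.} For each frame variable $z$, let
$\varepsilon_z$ and $\iota_z$ be the odd derivations given by $z\mapsto dz$ and
by $dz\mapsto z$, respectively. On $\YY_0$ they span a split quadratic space
$W$ of dimension $4p$, and $\YY_0$ is the simple module for its Clifford
algebra. The operators $d,\lambda,\rho$ span a totally isotropic subspace
$W_1$ of dimension three.

We have $R_z=\iota_z\mp\varepsilon_z$, with the upper sign for the $u_i$. Put
$L_z=\iota_z\pm\varepsilon_z$. The space $W_1^\perp$ contains all differences
$R_z-R_{z'}$, $L_{u_i}-L_{u_j}$ and $L_{v_i}-L_{v_j}$. They span a space of
dimension $(2p-1)+2(p-1)=4p-3$, which is therefore all of $W_1^\perp$. The
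transposition $\tau$ of two frame variables $z,z'$ on the same side acts as
$1-(\varepsilon_z-\varepsilon_{z'})(\iota_z-\iota_{z'})$, whence
\[
 (R_z-R_{z'})\tau=-(L_z-L_{z'}).
\]
So the Clifford algebra $\mathfrak C$ of $W_1^\perp$ lies in the algebra
generated by these transpositions and the differences $R_z-R_{z'}$.

Splitting three hyperbolic planes off $W$ gives graded tensor decompositions
\[
 \YY_0=\Lambda(W_1)\otimes\Sigma,\qquad
 \mathfrak C=\Lambda(W_1)\otimes\operatorname{End}\Sigma.
\]
The kernel of $\delta$ is $\delta\Lambda(W_1)\otimes\Sigma$. Its quotient by
the action of the nilpotent ideal generated by $W_1$ is the simple module
$\Sigma$. Since $\lambda\rho y_1\ne0$, the image of $y_1$ in this quotient is
nonzero. Thus $\mathfrak Cy_1=\ker\delta$, and $y=\xi y_1$ for an even or odd
element $\xi\in\mathfrak C$.

\emph{Step 3: realizing $\xi$.} For a new variable $g$, two operators
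\eqref{eq:hR} compose to
\[
 (g+dg\,R_z)\bigl(g^{p-1}-g^{p-2}dg\,R_{z'}\bigr)=g^{p-1}dg\,(R_z-R_{z'}).
\]
Write $\xi$ as a combination of words in transpositions and differences
$R_z-R_{z'}$, in which the number of differences has a fixed parity. Each word
can be applied to $y_1w_1$ inside $\MM$, at the cost of one new rigid factor
per difference. Multiplying by even rigid monomials makes these factors agree
up to sign, and makes their number as large as we wish.
\end{proof}

\section{Nonfinite bases}\label{sec:nfb}
\subsection{The class of an identity}
Define two commuting specializations, fixing all the other variables, by
\[
 \alpha:\ a_x\mapsto\theta\circ g_x,\ c_x\mapsto\theta\circ b_x,\qquad
 \beta:\ b_x\mapsto g_x\circ\theta',\ c_x\mapsto a_x\circ\theta'.
\]

\begin{lemma}\label{lem:boundary}
If $f\in I$, then $\alpha\Pi(f)=\beta\Pi(f)=0$.
\end{lemma}
\begin{proof}
The matrix $\alpha M_x$ is the product of the column $(\theta,1)^{\mathsf T}$
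and the row $(b_x,g_x)$. Hence the $(1,1)$ entry of $\alpha f(M)$ is
\[
 \theta\circ\sum_xf^x(\tilde g)\circ b_x,\qquad
 \tilde g_y=b_y\circ\theta+g_y.
\]
By Lemma~\ref{lem:I}, each $f^x$ lies in $N$. The first two polynomials in
\eqref{eq:N} vanish on all even forms, and $\tilde g_y^{\,p}=b_y^p\theta^p$. So
the entry has left degree greater than $p$. The argument for $\beta$ is
symmetric.
\end{proof}

Consider four spaces of forms of bidegree $(p,p)$. The space $\DD$ uses the
variables $a,b,c,g$ and is spanned by the monomials that involve at least one
$a_x$ or $da_x$. The spaces $\DD_1$, $\DD_2$ and $\DD_{12}$ use the variables
$(\theta,b,g)$, $(a,\theta',g)$ and $(\theta,\theta',g)$, respectively. They
form a complex
\[
 \DD\xrightarrow{\ \partial\ }\DD_1\oplus\DD_2
 \xrightarrow{\ \partial\ }\DD_{12},
\]
where $\partial m=(\alpha m,\beta m)$ and
$\partial(m_1,m_2)=\beta m_1-\alpha m_2$. Let $\TT$ be the total complex, with
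differential $\partial+(-1)^i\delta$ on column $i=0,1,2$. By
Lemma~\ref{lem:ops}, $\Gamma$ is a chain map from $\TT$ onto a complex
$\Gamma\TT$ with differential $\partial+(-1)^i2d$.

\begin{lemma}\label{lem:acyclic}
The complex $\TT$ is acyclic. The map $h\mapsto\theta^p\theta'^ph$ from
$\Omega_g$ to the last column identifies $H$ with the cohomology of
$\Gamma\TT$.
\end{lemma}
\begin{proof}
Split each space according to the degrees in the individual variables. If
some $a_x$ has degree strictly between $0$ and $p$, then a multiple of
$R_{a_x}$ is a contracting homotopy for $\delta$. Every other summand has a
tensor factor spanned by $z^p$ and $z^{p-1}dz$, where $z$ is some $a_x$,
$\theta$ or $\theta'$. This factor is acyclic, since
$\delta(z^{p-1}dz)=\pm z^p$. So all columns of $\TT$ are acyclic.

In $\DD$ and $\DD_2$, the summands in which some $a_x$ has degree $p$ are
killed by $\Gamma$. Each remaining summand has some $a_x$ of degree strictly
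between $0$ and $p$. The operator $R_{a_x}$ commutes with $\Gamma$, and a
multiple of it contracts $d$ on the image. The same holds for $\DD_1$, with
$b_x$ in place of $a_x$. Finally,
$\Gamma\DD_{12}=\theta^p\theta'^p\Omega_g$.
\end{proof}

Let $I_{>p}$ be spanned by the homogeneous elements of $I$ of degree greater
than $p$, and let $f\in I_{>p}$. Then $\Pi(f)\in\DD$, and it is a cocycle of
$\TT$ by Lemmas~\ref{lem:passages} and~\ref{lem:boundary}. Choose $Y\in\TT$
with differential $\Pi(f)$. Since $\Gamma\Pi(f)=0$, the element $\Gamma Y$ is
a cocycle. Its class does not depend on $Y$, because $\TT$ is acyclic. We
denote this class by $\chi(f)\in H$.

The map $\chi\colon I_{>p}\to H$ is linear. It preserves multidegree, where
$a_x,b_x,c_x,g_x$ all count as $x$. It also commutes with every map $X\to X$,
injective or not, since such a map acts compatibly on all the spaces involved.

\subsection{Long substitutions}
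\begin{lemma}\label{lem:long}
Let $f\in I$ be multihomogeneous in $x_1,\ldots,x_k$. Let $v_1,\ldots,v_k$ be
nonempty words, one of which has length at least $2q$. Then
$\chi(f(v_1,\ldots,v_k))=0$.
\end{lemma}
\begin{proof}
Since $\chi$ commutes with identifications of variables, we may assume that no
letter is used twice in $v_1,\ldots,v_k$. In a rigid monomial every variable
present has degree $p$. The conclusion is therefore immediate unless every
$x_i$ has degree $p$ in $f$.

In the remaining case, say $v_1=y_1\cdots y_{2q}v'$, and put
\[
 v^*=[y_1,y_2]\cdots[y_{2q-1},y_{2q}]v'.
\]
This is a signed sum of $2^q$ words $v^\pi$, obtained from $v_1$ by
permutations $\pi$. Expanding gives
\[
 f(v^*,v_2,\ldots)=\sum_\pi\operatorname{sgn}(\pi)f(v^\pi,v_2,\ldots)
 +\text{mixed terms}.
\]
The mixed terms are values of partial linearizations of $f$ that have a
variable of degree less than $p$. So $\chi$ kills them, by the case already
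treated. A permutation of the letters multiplies a rigid monomial by its sign.
Hence
\[
 \chi(f(v^*,v_2,\ldots))=2^q\chi(f(v_1,v_2,\ldots)).
\]

The matrix of $[y,y']$ is $2\,dg_y\,dg_{y'}e_{22}$ plus terms of positive
weight. In a term of total weight $2p$, at most $2p$ commutators contribute
positive weight. Some one of the $q$ commutators thus contributes
$dg_y\,dg_{y'}$ in each of its $p$ occurrences, and the term is zero.
Therefore $\Pi(f(v^*,v_2,\ldots))=0$, and the left side above vanishes.
\end{proof}

\subsection{Identities with nonzero class}
\begin{lemma}\label{lem:witness}
The map $\chi$ is nonzero in arbitrarily large degrees.
\end{lemma}
\begin{proof}
Let $\MM$ be spanned by the forms
$u_1\circ h_1\circ v_1\circ\cdots\circ u_p\circ h_p\circ v_p$, with
$h_i\in G$, and their images under permutations of the $u_i$ and of the $v_i$.
This space is admissible and contains $\Pi_0$. Put
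\[
 y_0=u_1\cdots u_{p-2}\,du_{p-1}\,du_p\cdot v_1\cdots v_{p-2}\,dv_{p-1}\,dv_p.
\]
Applying Lemma~\ref{lem:gen} to $\delta y_0$ gives a rigid monomial $w$, of
arbitrarily large degree, with $\delta(y_0w)\in\MM$. By \eqref{eq:top},
\begin{equation}\label{eq:realize}
 \delta\bigl(y_0(n_1^a,\ldots,n_p^a;(n_1')^b,\ldots,(n_p')^b)\,w\bigr)
 \in\Pi(N^{2p})\qquad(n_i,n_i'\in N).
\end{equation}

In four auxiliary variables $\vartheta_0,\ldots,\vartheta_3$, consider the form
\[
 \phi=(\vartheta_1-\vartheta_0)^{p-1}d(\vartheta_2-\vartheta_0)
 +\vartheta_0^{p-1}d\vartheta_0.
\]
The terms of degree $p$ in $\vartheta_0$ cancel, so $\phi$ has degree at most
$p-1$ in each variable. Setting all $\vartheta_i$ equal to $\theta$ turns it
into $\omega=\theta^{p-1}d\theta$. Moreover,
\begin{equation}\label{eq:dphi}
 d\phi=-\sum_{(i,j)}(\vartheta_1-\vartheta_0)^{p-2}\,
 d(\vartheta_i-\vartheta_3)\,d(\vartheta_j-\vartheta_3),
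\end{equation}
where $(i,j)$ runs over $(0,1),(1,2),(2,0)$. Each summand is a product of $p$
differences or their differentials, and no $\vartheta_i$ enters more than
$p-1$ of these factors.

Let each of $s_0,\ldots,s_3$ be a sum of $p-1$ polynomials
$y^{p-1}[y,z]z^{p-1}$, where all the letters used are distinct and do not
occur in $w$. Then $\zeta_i=\bar s_i$ is closed, and
$\zeta=\prod_i\zeta_i^{p-1}$ is a nonzero multiple of a rigid monomial. We
also have
\[
 \alpha(s_i^a)=\theta\zeta_i,\qquad [s_i,s_j]\in N,\qquad
 [s_i,s_j]^a=s_i^a\zeta_j-s_j^a\zeta_i.
\]
Define $\hat\phi$ by homogenizing $\phi$. That is, in a monomial of degree
$e_i$ in $\vartheta_i$, replace each $\vartheta_i$ by $s_i^a$ and multiply by
$\prod_i\zeta_i^{p-1-e_i}$. Homogenization commutes with $d$, and
$\alpha\hat\phi=\omega\zeta$.

By \eqref{eq:dphi}, $d\hat\phi$ is a sum of three forms
$n_1^a\cdots n_{p-2}^a\,d(n_{p-1}^a)\,d(n_p^a)$ with $n_l\in N$. Indeed, each
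difference $\vartheta_i-\vartheta_j$ becomes $[s_i,s_j]^a$, and the sign and
the leftover powers of the $\zeta_i$ can be absorbed into $n_1$.

Construct $\hat\phi'$ in the same way from right frames and further new
letters. Then $\beta\hat\phi'=\omega'\zeta'$, where
$\omega'=\theta'^{p-1}d\theta'$. Put
\[
 Y=d\hat\phi\,d\hat\phi'\,w\in\DD.
\]
By \eqref{eq:realize}, there is $t\in N^{2p}$ with $\Pi(t)=\delta Y$. Since
$dY=0$, we have $\Gamma\Pi(t)=2\Gamma dY=0$. So $t\in I$ by Lemma~\ref{lem:I},
and $t\in I_{>p}$ because $N^{2p}$ starts in degree greater than $p$. The forms
$\omega\zeta$ and $\omega'\zeta'$ are closed, so $\partial Y=0$. Thus
$\chi(t)$ is the class of $\Gamma Y$.

To compute this class, observe that
\[
\begin{aligned}
 Y&=d(\hat\phi\,d\hat\phi'\,w),&
 \partial(\hat\phi\,d\hat\phi'\,w)&=(\omega\zeta\,d\hat\phi'\,w,\ 0),\\
 \omega\zeta\,d\hat\phi'\,w&=-d(\omega\zeta\hat\phi'w),&
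 \partial(\omega\zeta\hat\phi'w,\ 0)&=\omega\omega'\zeta\zeta'w.
\end{aligned}
\]
Hence $\Gamma Y$ is cohomologous to
\[
 \pm\tfrac14\Gamma(\omega\omega'\zeta\zeta'w)
 =\pm\tfrac14\,\theta^p\theta'^p\zeta\zeta'w.
\]
So $\chi(t)$ is a nonzero multiple of the class of a rigid monomial divisible
by $w$.
\end{proof}

\begin{theorem}\label{thm:nfb}
The T-ideal $I$ is not finitely generated.
\end{theorem}
\begin{proof}
Otherwise $I$ is spanned by polynomials $f(v_1,\ldots,v_k)$, where the $v_i$
are nonempty words and $f\in I$ is multihomogeneous of degree at most some
fixed $r$. If such a polynomial has degree at least $2qr$, one of the words
has length at least $2q$. Lemma~\ref{lem:long} then makes $\chi$ vanish in all
these degrees, contrary to Lemma~\ref{lem:witness}.
\end{proof}

\section{Finite bases for proper subvarieties}\label{sec:proper}
\begin{lemma}[A canonical additional identity]\label{lem:canonical}
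Every T-ideal $J\supsetneq I$ contains $(ND^eN)^p$ for some $e$.
\end{lemma}
\begin{proof}
Let $\MM$ consist of the even forms $m\in\YY$ such that
\[
 m\bigl(n_1^a,\ldots,n_p^a;(n_1')^b,\ldots,(n_p')^b\bigr)\in\Pi(J\cap N^{2p})
\]
for all $n_i\in NF^+$ and $n_i'\in F^+N$. This space is admissible. It is also
closed under substitutions in its coefficients. To see this, first rename the
letters of the $n_i,n_i'$ so that they avoid those of $m$. Then apply
\eqref{eq:natural} to a substitution that restores them and acts as required
on the letters of $m$.

Choose a multihomogeneous $f\in J$ with $\Gamma\Pi(f)\ne0$. Choose a component
of $\Pi(f)$, homogeneous in each $a_x$, $b_x$ and $c_x$, that is not killed by
$\Gamma$. By Lemma~\ref{lem:ops}, all these degrees are less than $p$.

Linearize this component by substituting a sum of variables $u_i$ for each
$a_x$, a sum of variables $v_j$ for each $b_x$, and a sum of passages
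$u_i\circ v_j$ for each $c_x$. Use as many summands as the corresponding
degree, use every $u_i$ and $v_j$ once, and take the multilinear part $m$. As
the degrees are less than $p$, this operation is injective. It commutes with
$d$, $\lambda$ and $\rho$. Hence $\delta m=0$ and $\lambda\rho m\ne0$.

We claim that $m\in\MM$. Perform the corresponding partial linearization of
$f$, and substitute $n_i$, $n_j'$ and $n_in_j'$ for the new variables attached
to $u_i$, $v_j$ and $u_i\circ v_j$. The result lies in $J\cap N^{2p}$. Since
$n_i^b=0$ and $(n_j')^a=0$, the matrices of the substituted elements begin
with
\[
 n_i^ae_{12},\qquad (n_j')^be_{21},\qquad
 \bigl(n_i^a\circ(n_j')^b\bigr)e_{11}
\]
in weights $1$, $1$ and $2$. These weights already add up to $2p$. So $\Pi$
sees only these parts and the weight-zero parts of the remaining letters. Its
value is the required specialization of $m$, which proves the claim.

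By Lemma~\ref{lem:gen}, $\Pi_0w\in\MM$ for an even rigid monomial $w$.
Linearizing a factor $g^{p-1}dg$ of $w$ gives $-d(g_1\cdots g_p)$. Replacing
$g_2,\ldots,g_p$ by commutators of new variables turns this into a nonzero
multiple of a product of distinct differentials. Do this for every factor, and
then substitute arbitrarily. We find $l$ such that
\[
 \Pi_0\,dh_1\cdots dh_{2l}\in\MM\qquad(h_1,\ldots,h_{2l}\in G^+).
\]

Put $e=l+2$, so that $ND^eN\subseteq(NF^+)D^l(F^+N)$. The image of $D^l$ in
$G$ is spanned by the products $h\,dh_1\cdots dh_{2l}$. Admissibility and
\eqref{eq:top} now give $\Pi(t)\in\Pi(J\cap N^{2p})$ for every
$t\in(ND^eN)^p$. Thus $t$ differs from an element of $J$ by an element of
$N^{2p}$ killed by $\Pi$. The latter lies in $I\subseteq J$ by
Lemma~\ref{lem:I}.
\end{proof}

\begin{theorem}\label{thm:proper}
Every T-ideal properly containing $I$ is finitely generated.
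\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:I} and~\ref{lem:canonical}, it contains some $U_e$. Apply
Theorem~\ref{thm:hfb}.
\end{proof}

\section{Completion of the main theorem}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Theorem~\ref{thm:nfb}. Part (ii) combines it with
Lemma~\ref{lem:canonical} and Theorem~\ref{thm:proper}. For (iii), the algebra
$A$ has T-ideal $I$, and $x^{p(2p+1)}\in N^q\subseteq I$ by Lemma~\ref{lem:I}.
Proposition~\ref{prop:test}, applied to each multihomogeneous component of a
polynomial, gives finitely many linear conditions up to renaming variables.
\end{proof}

The theorem gives one limit variety for each infinite field of odd
characteristic. It does not determine how many there are. The proof divides by
two and uses multihomogeneous components, so it does not cover characteristic
two or finite fields. Nor does it cover varieties in which an identity element
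is part of the signature.

\end{document}
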